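\documentclass[11pt,leqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\KK}{\mathcal K}
\newcommand{\JJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{Vol}

\title{Optimal Regularity of the Functional $M$-Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
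The $M$-position theorem of Artstein-Avidan and Slomka compares a log-concave function and its dual with the gaussian, up to a factor $C^n$, both through covering numbers and through integrals of sup-convolutions. We determine, for every $n$ and $t\ge1$, how this factor decays when the dominating function is dilated by $t$. For integrals it is $\exp(Cn/t)$. For covering numbers it is at most $\exp(Cn\sqrt{\log(1+t)}/t)$, and the logarithm cannot be removed. The first bound rests on a dimension-free theorem: in such integrals, the function $e^{-\psi}$, where $\psi$ is the Cram\'er transform of an isotropic log-concave measure, lies between two fixed gaussians.
\end{abstract}

\noindent\textbf{Keywords}: Covering numbers, log-concave functions, regular $M$-position, volume bounds, Cram\'er transform.

\section{Introduction}

\subsection{Background and Motivation}

By Milman's theorem \cite{M}, a suitable linear image of a convex body behaves like a Euclidean ball up to a factor $C^n$. This has two meanings: each set is covered by $C^n$ translates of the other, and each may replace the other in the volume of a Minkowski sum. Building on work of Klartag and Milman \cite{KM}, Artstein-Avidan and Slomka \cite{AS} proved both statements for log-concave functions. They asked for a proof which avoids the $M$-position of bodies, and for a \emph{regular} version, in which $C^n$ improves when one of the two objects is dilated by $t\ge1$.

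For symmetric bodies, Pisier \cite{P} obtained the covering bound $\exp(C_\alpha n/t^\alpha)$ for each $\alpha<2$. The optimal bound, $\exp(Cn\log(1+t)/t^2)$, was proved for all convex bodies by Paouris and Pathak \cite{PP}, and in the isotropic position by Brazitikos \cite{B}. For functions, the best result known to us is due to Giannopoulos and Tziotziou \cite{GT}. It gives $\exp(Cn(\log n)^2/t)$, with a single logarithm for two of the four covering numbers involved.

In this paper we find the optimal bounds for functions, in both senses of the $M$-position. The two senses are equivalent up to $C^n$, as shown in \cite{AS}, but their optimal rates turn out to differ. In particular, the volume bound cannot be deduced from a covering bound. Our proofs do not use the $M$-position of bodies.

\subsection{Definitions}

Let $LC(\R^n)$ be the class of upper semi-continuous log-concave functions with finite positive integral, and $LC_g(\R^n)$ the subclass of \emph{geometric} ones, for which $f(0)=\max f=1$. We write
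\[
g(x)=e^{-|x|^2/2},\qquad f_t(x)=f(x/t),\qquad (f\star h)(x)=\sup_y f(y)h(x-y).
\]
The covering number of $f$ by $k$, and the cost of replacing $f$ by $k$, are
\[
N(f,k)=\inf\{\nu(\R^n):\ \nu\ge0,\ \nu*k\ge f\},\qquad
V(f,k)=\sup_{h\in LC(\R^n)}\frac{\int f\star h}{\int k\star h}.
\]
The dual of $f=e^{-\varphi}$ is $f^*=e^{-\LL\varphi}$, where $\LL$ is the Legendre transform. We call $f\in LC(\R^n)$ \emph{normalized} if $\max f=1$, $\int f=(2\pi)^{n/2}$, and $f$ is centered, that is, its barycenter is $0$. For centered $f$ put $f^\sharp=f^*/\max f^*=f(0)f^*$, so that $f^\sharp=f^*$ if $f$ is geometric, and set
\begin{align*}
\NN_f(t)&=\max\{N(f,g_t),\,N(g,f_t),\,N(f^\sharp,g_t),\,N(g,(f^\sharp)_t)\},\\
\VV_f(t)&=\max\{V(f,g_t),\,V(g,f_t),\,V(f^\sharp,g_t),\,V(g,(f^\sharp)_t)\}.
\end{align*}
The covariance of $f$ is that of the density $f/\int f$. The letters $c,C$ denote positive universal constants whose values may vary, $B$ is the Euclidean unit ball, and $G$ is a standard gaussian vector.

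\subsection{Main Results}

\subsubsection{The regular functional $M$-position}

In this notation, \cite[Theorem 1.7]{AS} says that every centered $f\in LC_g(\R^n)$ has a normalized linear image for which $\VV_f(1)\le\NN_f(1)\le C^n$. We prove the following.

\begin{thm}\label{thm:main}
Let $f\in LC(\R^n)$ be normalized, with covariance a multiple of the identity. Then for all $t\ge1$,
\begin{align}
\log\VV_f(t)&\le C\,\frac nt,\label{eq:mainV}\\
\log\NN_f(t)&\le C\,\frac nt\,\min\Big\{\sqrt{\log(1+t)},\ 1+\frac nt\Big\}.\label{eq:mainN}
\end{align}
If $f$ is geometric and $t\ge n$, both quantities are at most $Cn^2/t^2$.
\end{thm}

Every $f\in LC(\R^n)$ with maximum $1$ is brought to this position by an affine map, and by a linear map if it is centered. Unlike in \cite{AS,GT}, the maximum need not be attained at the barycenter. The next theorem shows that no other normalized position does better, for any $n$ and $t$.

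\begin{thm}\label{thm:lower}
Let $n\ge1$, $t\ge1$ and $\int f=(2\pi)^{n/2}$.
\begin{enumerate}
\item[(a)] If $f$ is any affine image of $e^{-(x_1+\dots+x_n)}\one_{[0,\infty)^n}$, then
\[N(g,f_t)\ge V(g,f_t)\ge\Big(1+\frac1{2t}\Big)^n.\]
\item[(b)] If $f$ is the indicator of any linear image of the cross-polytope, then
\[
\log V(f,g_t)\ge c\,\frac nt\min\Big\{1,\frac nt\Big\},\qquad
\log N(f,g_t)\ge c\,\frac nt\min\Big\{\sqrt{\log(1+t)},\frac nt\Big\}.
\]
\end{enumerate}
\end{thm}

Thus Theorem \ref{thm:main} is optimal up to the value of $C$, both in the general class and among even geometric functions. It also answers the regularity question of \cite{AS}, for the dilations $f_t$. Positions with $\NN_f(t)\le\exp(C_\alpha n/t^\alpha)$ for all $t\ge1$ always exist if $\alpha<1$, and need not exist if $\alpha\ge1$. For $\VV_f$ the exact range is $\alpha\le1$. Changing $\int f$ does not help, since the bound at $t=1$ fixes $(\int f)^{1/n}$ up to a constant.

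\subsubsection{A dimension-free volume estimate}

A probability measure is \emph{isotropic} if it is centered and has identity covariance. We deduce \eqref{eq:mainV} from the following theorem, in which no factor $C^n$ remains.

\begin{thm}\label{thm:free}
Let $\mu$ be an isotropic log-concave probability measure on $\R^n$, let $\Lambda(\theta)=\log\int e^{\ip\theta x}d\mu(x)$, and let $\Phi$ be either $e^{-\Lambda}$ or $e^{-\LL\Lambda}$. Then for every $h\in LC(\R^n)$,
\[
\int g_{c_0}\star h\ \le\ \int\Phi\star h\ \le\ \int g_{C_0}\star h,\qquad c_0=e^{-6},\quad C_0=11.
\]
\end{thm}

For bodies this gives the volume form of Pisier's theorem at the endpoint $\alpha=2$, where the covering form is false (see \cite{S,PP}).

\begin{cor}\label{cor:bodies}
Let the uniform measure on a convex body $K\subset\R^n$ be isotropic, let $L$ be $K$ or $nK^\circ$, and let $D=\sqrt nB$. For every convex body $P$ and every $t\ge1$,
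\[
\vol(L+P)\le e^{Cn/t^2}\vol(tD+P),\qquad \vol(D+P)\le e^{Cn/t^2}\vol(tL+P).
\]
\end{cor}

The only recent result used in the proofs is Letwin's bound on third moments. It is stated in Section \ref{sec:basic}, together with some elementary inequalities. Section \ref{sec:volume} contains the proofs of Theorem \ref{thm:free} and Corollary \ref{cor:bodies}. In Section \ref{sec:cover} we bound the covering numbers and complete the proof of Theorem \ref{thm:main}. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}.

\section{Basic inequalities}\label{sec:basic}

\subsubsection*{Covering and replacement}

The first fact follows directly from the definitions; see also \cite[Sections 2, 4 and 6.2]{AS}.

\begin{fact}\label{fact:basic}
Let $R$ stand for $N$ or $V$. Then $R$ increases in its first argument and decreases in its second. It is unchanged if either argument is translated, or if both are composed with the same invertible linear map. Moreover, $R(af,k)=aR(f,k)$ for $a>0$, $R(f,k)\le R(f,h)R(h,k)$, and
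\[
N(f\star h,k\star h)\le N(f,k),\qquad V(f,k)\le N(f,k),\qquad \frac{\int f}{\int k}\le N(f,k).
\]
\end{fact}

We also use that a mixture of functions is covered by the same mixture of their covering measures. Gaussian and uniform covering measures give, for $a\ge b>0$,
\begin{equation}\label{eq:gg}
N(g_a,g_b)\le(a/b)^n,\qquad N(\one_{aB},\one_{bB})\le(1+a/b)^n.
\end{equation}
Finally, for $a\ge0$,
\begin{equation}\label{eq:ray}
g=\int_0^\infty\one_{\rho B}\,\rho e^{-\rho^2/2}d\rho,\qquad
\int_0^\infty e^{a\rho}\rho e^{-\rho^2/2}d\rho\le1+\sqrt{2\pi}\,ae^{a^2/2}\le e^{3a+a^2/2}.
\end{equation}

\subsubsection*{Sudakov-type bounds}

The proof of the next lemma combines a functional form of the McMullen--Vitale bound on the Wills functional \cite{Mc,V} with the gaussian shift argument behind the dual Sudakov inequality.

\begin{lem}\label{lem:sud}
Let $H=e^{-w}\in LC(\R^n)$, $s>0$ and $z\in\R^n$. Then
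\[
\log N(H,g_s)\le\E\,\LL w(G/s),\qquad \log N(g_s,H)\le\E\,w(z+sG).
\]
\end{lem}

\begin{proof}
By scaling, let $s=1$. Let $p(y)$ minimize $x\mapsto w(x)+|x-y|^2/2$. Strong convexity gives
\[
H(x)g(x-y)\le(H\star g)(y)\,g(x-p(y)).
\]
Integrating in $y$, we see that the image under $p$ of $(2\pi)^{-n/2}(H\star g)(y)\,dy$ covers $H$ by $g$. Its mass is $\E\exp(\mathcal Q\LL w(G))$, where $\mathcal Qv(y)=\inf_x\{v(x)+|x-y|^2/2\}$. The first bound follows from $\E e^{\mathcal Qv(G)}\le e^{\E v(G)}$, which is the dual form \cite{BG} of Talagrand's transport inequality \cite{T}.

For the second, translate $H$ so that $x\mapsto\E H(x+G)$ is maximal at $0$. Then $\E[GH(G)]=0$. If $\gamma$ is the law of $G$, then
\[
(\gamma*H)(x)=g(x)\,\E\big[H(G)e^{\ip xG}\big]\ge g(x)\,\E H(G).
\]
Hence $N(g,H)\le1/\E H(z+G)$ for every $z$, and we apply Jensen's inequality.
\end{proof}

\subsubsection*{The logarithmic Laplace transform}

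\begin{thm}[Letwin {\cite[Theorem 1.2 and the proof of Theorem 1.1]{L}}]\label{thm:letwin}
For every isotropic log-concave random vector $X$ in $\R^n$ and every $\theta\in\R^n$,
\[
\big\|\E[\ip X\theta\,X\otimes X]\big\|_{\HS}^2\le8|\theta|^2.
\]
\end{thm}

Until the last step of Section \ref{sec:cover} we assume that $f=e^{-\varphi}\in LC(\R^n)$, that $\max f=1$, and that $d\mu=f\,dx/\int f$ is isotropic. Let $\Lambda$ be as in Theorem \ref{thm:free}. To treat $f$ and $f^\sharp$ together, let
\[
(u,\psi)=(\varphi,\LL\Lambda)\quad\text{or}\quad(u,\psi)=(\LL\varphi+\varphi(0),\Lambda),\qquad F=e^{-u},\quad\Phi=e^{-\psi}.
\]
Thus $F$ is $f$ or $f^\sharp$, and $\psi\ge\psi(0)=0$. The function $u\ge0$ vanishes at some point $x_0$, so
\begin{equation}\label{eq:shrink}
u((1-\alpha)x_0+\alpha x)\le\alpha u(x)\qquad(0<\alpha\le1).
\end{equation}

\begin{lem}\label{lem:compare}
We have $\varphi(0)\le2n$, $\int\varphi\,d\mu\le2n$, and
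\begin{gather}
2\psi(x/2)-2n\le u(x)\le2\psi(x)+3n,\label{eq:compare}\\
u\le Cn\ \text{ on }cB,\qquad u(x)\ge c|x|-Cn\ \text{ on }\R^n.\label{eq:radii}
\end{gather}
\end{lem}

\begin{proof}
Put $\ell=2n\log2$. By \eqref{eq:shrink} with $\alpha=1/2$ we have $\int e^{\varphi/2}d\mu\le2^n$, and so $\int\varphi\,d\mu\le\ell$. Since $\ip\theta x\le\LL\varphi(\theta)+\varphi(x)$, we also get $2\Lambda(\theta/2)\le\LL\varphi(\theta)+\ell$. Next, for fixed $y$, the substitution $x\mapsto(x+y)/2$ and the inequality $\varphi((x+y)/2)\le\varphi(x)+\varphi(y)/2$ give
\[
e^{\Lambda(\theta)}\ge2^{-n}e^{(\ip\theta y-\varphi(y))/2}e^{\Lambda(\theta/2)}.
\]
As $\Lambda\ge0$, we conclude that $2\Lambda(\theta/2)-\ell\le\LL\varphi(\theta)\le2\Lambda(\theta)+\ell$. Taking Legendre transforms, $2\LL\Lambda(x/2)-\ell\le\varphi(x)\le2\LL\Lambda(x)+\ell$. In particular $0\le\varphi(0)\le\ell$, and \eqref{eq:compare} follows.

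An isotropic log-concave variable $\zeta$ on $\R$ satisfies $\E e^{c|\zeta|}\le C$ and $\mathbb P(\zeta\ge c)\ge c$; see \cite[Chapter 2]{BGVV}. Hence $\Lambda\le C$ on $cB$ and $\Lambda(\theta)\ge c|\theta|-C$. The Legendre transform interchanges these two properties, so $\LL\Lambda$ has them too. Now \eqref{eq:compare} implies \eqref{eq:radii}.
\end{proof}

\section{Volume bounds}\label{sec:volume}

We shall deform $\Phi$ into a gaussian and show that the integral is monotone along the way. The derivative is given by the first variation formula for sup-convolutions (compare \cite{KM,CF}). The main point is that this same derivative bounds the number of directions in which $\Phi$ is far from gaussian. This comes from the following estimate, in the spirit of the Riemannian approach to $\Lambda$ of Eldan and Klartag \cite{EK}.

Recall that $\nabla\Lambda(\theta)$ and $\nabla^2\Lambda(\theta)$ are the barycenter and covariance of the log-concave probability measure $\mu_\theta$ proportional to $e^{\ip\theta x}\mu$. These measures have exponential tails, so the domain of $\Lambda$ is open. Therefore $\Lambda$ and $\LL\Lambda$ are of Legendre type, and their gradients are mutually inverse diffeomorphisms between the interiors of their domains \cite[Section 26]{R}.

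\begin{lem}\label{lem:hess}
Let $w$ be $\Lambda$ or $\LL\Lambda$. For $\xi$ in the interior of the domain of $w$,
\[
\|\log\nabla^2w(\xi)\|_{\HS}^2\le8\ip{\xi}{\nabla w(\xi)}.
\]
\end{lem}

\begin{proof}
At corresponding points the two Hessians are inverse to each other and the right hand sides agree, so we may take $w=\Lambda$. Put $A_r=\nabla^2\Lambda(r\xi)$, so that $A_0=\Id$. Theorem \ref{thm:letwin}, applied to the isotropic image of $\mu_{r\xi}$, gives $\|A_r^{-1/2}A_r'A_r^{-1/2}\|_{\HS}^2\le8\ip{A_r\xi}\xi$. Also,
\[
\frac d{dr}\|\log A_r\|_{\HS}^2=2\tr\big(\log A_r\cdot A_r^{-1/2}A_r'A_r^{-1/2}\big).
\]
Using the Cauchy--Schwarz inequality twice,
\[
\|\log A_1\|_{\HS}^2\le\Big(\int_0^1\sqrt{8\ip{A_r\xi}\xi}\,dr\Big)^2\le8\int_0^1\ip{A_r\xi}\xi\,dr=8\ip{\xi}{\nabla\Lambda(\xi)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Write $\Phi=e^{-\LL w}$ with $w\in\{\Lambda,\LL\Lambda\}$, and let $\eta=\LL(-\log h)$. Both $w$ and $\eta$ are finite near $0$. For $\lambda,s\ge0$ set
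\[
\Psi(\xi)=w(\lambda\xi)+\tfrac12s^2|\xi|^2+\eta(\xi),\qquad U=\LL\Psi,\qquad
I(\lambda,s)=\int e^{-U}=\int\Phi_\lambda\star g_s\star h,
\]
where a factor with parameter $0$ is omitted. The function $I$ is non-decreasing in both variables.

\smallskip\noindent\emph{Step 1: regularization.}
Consider lower semi-continuous convex functions which are finite near $0$. If $\Psi_k\downarrow\Psi$, then $\LL\Psi_k\uparrow\LL\Psi$. If $\Psi_k\uparrow\Psi$, then $\LL\Psi_k$ decreases to a convex function whose closure is $\LL\Psi$, and which therefore equals $\LL\Psi$ almost everywhere. In both cases $\int e^{-\LL\Psi_k}\to\int e^{-\LL\Psi}$. In particular, $I$ is continuous as $\lambda\downarrow0$ or $s\downarrow0$.

We may thus replace $\eta$ by one of its Moreau envelopes, which increase to $\eta$ and have Lipschitz gradients. We may then pass to $\E\eta(\xi+\varepsilon G)+\varepsilon|\xi|^2$, which decreases to $\eta$ as $\varepsilon\downarrow0$. So we assume that $\eta$ is smooth and that $\nabla^2\eta$ lies between two positive multiples of $\Id$.

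\smallskip\noindent\emph{Step 2: derivatives.}
Let $\lambda>0$. The map $\xi=\xi(z)=\nabla U(z)$ is the inverse of $\nabla\Psi$. It is defined on all of $\R^n$, is smooth in $(z,\lambda,s)$, and is Lipschitz in $z$. Put
\[
Y=\lambda\nabla w(\lambda\xi)=z-s^2\xi-\nabla\eta(\xi),\qquad S=\lambda^2\nabla^2w(\lambda\xi),
\]
\[
H=\nabla^2U(z)=\big(S+s^2\Id+\nabla^2\eta(\xi)\big)^{-1}.
\]
Then $Y$ is also Lipschitz in $z$, with Jacobian $SH$. In this proof $\E$ denotes integration against $e^{-U(z)}dz/I(\lambda,s)$. This density decays exponentially, locally uniformly in $(\lambda,s)$, so we may integrate by parts and differentiate under the integral. The first operation gives
\[
\KK:=\E\ip Y\xi=\E\tr(SH),\qquad \JJ:=\E|\xi|^2=\E\tr H.
\]
Since $\partial_\lambda U=-\ip Y\xi/\lambda$ and $\partial_sU=-s|\xi|^2$, the second gives
\begin{equation}\label{eq:der}
\partial_\lambda\log I=\KK/\lambda,\qquad\partial_s\log I=s\JJ.
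\end{equation}
Let $m_\rho(z)$ be the number of eigenvalues of $\nabla^2w(\lambda\xi)$ outside $[e^{-\rho},e^\rho]$. Lemma \ref{lem:hess} gives $\rho^2m_\rho\le8\ip Y\xi$, and so
\begin{equation}\label{eq:count}
\E m_\rho\le8\KK/\rho^2.
\end{equation}

\noindent\emph{Step 3: the upper bound.}
Split $S$ spectrally as $S_1+S_2$, where $0\le S_1\le S$ has rank at most $m_4$ and $S_2\le e^4\lambda^2\Id$. Since $S_1\le H^{-1}$, the matrix $H^{1/2}S_1H^{1/2}$ has norm at most $1$, so its trace is at most $m_4$. Thus $\tr(SH)\le m_4+e^4\lambda^2\tr H$. By \eqref{eq:count},
\[
\KK\le\KK/2+e^4\lambda^2\JJ,\qquad\text{that is,}\qquad\KK\le2e^4\lambda^2\JJ.
\]
Along the curve $s^2=2e^4(1-\lambda^2)$, \eqref{eq:der} now gives $\frac d{d\lambda}\log I=\KK/\lambda-2e^4\lambda\JJ\le0$. Hence $I(1,0)\le I(\lambda,\sqrt2e^2)\le I(\lambda,11)$ for all $0<\lambda<1$. Let $\lambda\downarrow0$.

\smallskip\noindent\emph{Step 4: the lower bound.}
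There is an orthogonal projection $\Pi$ of rank at most $m_\rho$ with $S\ge e^{-\rho}\lambda^2(\Id-\Pi)$. Since $H\le s^{-2}\Id$,
\[
\tr H\le e^\rho\lambda^{-2}\tr(SH)+s^{-2}m_\rho.
\]
For $s=e^{-\rho}$ and $\lambda\ge1$, \eqref{eq:count} therefore gives $s^2\JJ\le q(\rho)\KK$, where $q(\rho)=e^{-\rho}+8/\rho^2$. Consider the curve
\[
s=e^{-\rho},\qquad\lambda=\exp\int_3^\rho q(r)\,dr,\qquad\rho\ge3.
\]
On it $1\le\lambda\le e^3$, and $\frac d{d\rho}\log I=q(\rho)\KK-s^2\JJ\ge0$. Thus $I(0,e^{-3})\le I(1,e^{-3})\le I(e^3,e^{-\rho})$. Letting $\rho\to\infty$ gives $\int g_{e^{-3}}\star h\le\int\Phi_{e^3}\star h$. As $h$ is arbitrary, a dilation by $e^{-3}$ completes the proof.
\end{proof}

\begin{prop}\label{prop:vol}
For $t\ge2e^6$ we have $V(F,g_t)\le e^{22n/t}$ and $V(g,F_t)\le e^{3e^6n/t}$.
\end{prop}

\begin{proof}
For $\tau\ge2$, convexity and \eqref{eq:compare} give
\begin{equation}\label{eq:tau}
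\psi(x/\tau)\le\frac2\tau\psi(x/2)\le\frac{u(x)+2n}\tau.
\end{equation}
Hence $F\le e^{2n/\tau}\Phi_\tau$. Take $\tau=t/11$ and use $V(\Phi_\tau,g_t)\le1$.

For $\alpha\le1/2$, \eqref{eq:shrink} and \eqref{eq:compare} give $u((1-\alpha)x_0+\alpha x)\le\psi(x)+3\alpha n$. So $\Phi_\alpha$ is bounded by a translate of $e^{3\alpha n}F$. Take $\alpha=e^6/t$ and use $V(g_{1/t},\Phi_\alpha)\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bodies}]
Take $f=\one_K$, so that $L=\{u\le n\}$ for one of the two choices of $u$. By \eqref{eq:tau}, \eqref{eq:compare} and \eqref{eq:radii},
\[
\one_L\le e^{3n/\tau}\Phi_\tau\quad(\tau\ge2),\qquad\{\psi\le r\}\subseteq(3+2r/n)L,\qquad L\subseteq C_1nB.
\]
For a convex body $A$, the function $\rho\mapsto\vol(\rho A+P)$ is log-concave, and it is a polynomial of degree $n$ with non-negative coefficients. Its logarithmic derivative $m$ at $1$ thus lies in $[0,n]$, and
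\begin{equation}\label{eq:bm}
\vol(\rho A+P)\le e^{m(\rho-1)}\vol(A+P)\qquad(\rho\ge0).
\end{equation}

For the first inequality we may assume $t\ge308$, since $\vol(\rho D+P)\le\rho^n\vol(D+P)$ for $\rho\ge1$. We may also assume $R:=t\sqrt n\le C_1n$, since otherwise $L\subseteq tD$. Take $A=RB$ and $s=R/(12+2\sqrt m)\ge22$. By \eqref{eq:bm} and \eqref{eq:ray} with $a=ms/R$, we have $\int g_s\star\one_P\le e^{-m/2}\vol(A+P)$. Theorem \ref{thm:free}, with $\tau=s/11$, gives
\[
\log\frac{\vol(L+P)}{\vol(tD+P)}\le\frac{33n(12+2\sqrt m)}R-\frac m2\le C\frac{n^2}{R^2}=C\frac n{t^2}.
\]
For the second, take $A=tL$ and $s=c_0t/8$. Then $\one_D\le e^{n/(2s^2)}g_s$, and
\[
\int g_s\star\one_P\le\int\Phi_{t/8}\star\one_P
\le\int_0^\infty e^{-r}\vol\Big(\big(\tfrac38+\tfrac r{4n}\big)A+P\Big)dr
\le\frac{e^{-5m/8}}{1-\frac m{4n}}\vol(A+P).
\]
The last fraction is at most $1$.
\end{proof}

\section{Covering bounds and the regular $M$-position}\label{sec:cover}

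\subsection{Comparison with a gaussian vector}

The next proposition is proved by Eldan's stochastic localization \cite{E}, in the way introduced by Eldan and Lehec \cite{EL} and developed by Bizeul and Klartag \cite{BK}. The ideas of discarding a few eigenvalues and of using a second martingale for the dual are due to Paouris and Pathak \cite{PP}. For $u=\varphi$, a stronger coupling is given in \cite{B}. We include a proof which treats both choices of $u$.

\begin{prop}\label{prop:coupling}
Let $p\ge2$ be an integer, $T=1/(26p)$ and $\sigma=\sqrt T/4$. For either choice of $u$ there are centered random vectors $Y,M$ such that $\E v(G)\le\E v(M)$ for every convex $v:\R^n\to\R$, and
\[
\E|Y-M|^2\le Cne^{-p/2},\qquad\E u(\sigma Y)\le Cn.
\]
\end{prop}

\begin{proof}
Suppose first that $f$ has compact support. For a vector $\theta$ and a symmetric matrix $Q$, let $\nu$ be the probability measure proportional to $e^{\ip\theta x-\ip{Qx}x/2}f(x)\,dx$. Denote its barycenter by $a$ and its covariance by $A$, and put $D=(\Id+A)^{-1/2}$ and $b=\theta-Qa$. With $W$ a standard Brownian motion, solve
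\[
d\theta=D\,dW+D^2a\,ds,\qquad dQ=D^2ds,\qquad\theta_0=0,\quad Q_0=0.
\]
The coefficients are smooth and bounded. We have $0\le Q_s\le s\,\Id$, so $\nu_s$ is log-concave. By It\^o's formula (see \cite{E,LV}) the density of $\nu_s$ is a martingale, with $d\nu_s(x)=\nu_s(x)\ip{x-a}{D\,dW}$, and
\begin{gather*}
da=AD\,dW,\qquad db=(\Id-QA)D\,dW,\\
dA=\int(x-a)\otimes(x-a)\ip{x-a}{D\,dW}\,d\nu-AD^2A\,ds.
\end{gather*}

\noindent\emph{Eigenvalues.}
Work in an eigenbasis $(e_i)$ of $A$, with eigenvalues $\lambda_i$, and let $\tau_{ijk}$ be the third moments of $A^{-1/2}(x-a)$ under $\nu$. By Theorem \ref{thm:letwin}, $\sum_{j,k}\tau_{ijk}^2\le8$ for each $i$. For $q=\pm p$ the drift of $\tr A^q$ is
\[
-q\sum_i\frac{\lambda_i^{q+1}}{1+\lambda_i}
+\frac12\sum_{i,j,k}\Big[q\lambda_i\lambda_j\frac{\lambda_i^{q-1}-\lambda_j^{q-1}}{\lambda_i-\lambda_j}\Big]\frac{\lambda_k}{1+\lambda_k}\tau_{ijk}^2,
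\]
with the quotient read as a derivative if $\lambda_i=\lambda_j$. Expanding it as a geometric sum shows that the bracket is at most $q(q-1)(\lambda_i^q+\lambda_j^q)$. So the drift is at most $(p+8p(p+1))\tr A^q\le13p^2\tr A^q$. Thus $e^{-13p^2s}\tr A_s^q$ is a non-negative local supermartingale, and
\begin{equation}\label{eq:mom}
\E\tr(A_s^p+A_s^{-p})\le2ne^{p/2}\qquad(s\le T).
\end{equation}

\noindent\emph{The two vectors.}
Let $\Sigma=AD$ if $u=\varphi$, and $\Sigma=(\Id-QA)D$ for the other choice of $u$. Let $\Pi$ be the spectral projection of $A$ for the interval $[1/e,e]$, and set
\[
\Gamma=\Sigma\Pi+\Id-\Pi,\qquad \sigma Y=\int_0^T\Sigma\,dW,\qquad\sigma M=\int_0^T\Gamma\,dW.
\]
All singular values of $\Gamma$ exceed $1/4$. Indeed, they are at least $(e^2+e)^{-1/2}$ in the first case, and at least $(1+e)^{-1/2}-T\sqrt e$ in the second. For $v$ convex and Lipschitz put $v_s(x)=\E v(x+\sqrt{T-s}\,G/4)$. The process $v_s(\int_0^s\Gamma\,dW)$ has drift $\frac12\tr((\Gamma\Gamma^{\mathsf T}-\Id/16)\nabla^2v_s)\ge0$. Hence $\E v(\sigma G)\le\E v(\sigma M)$, and monotone convergence removes the Lipschitz assumption.

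In both cases $|\Sigma e_i|$ and $|(\Sigma-\Id)e_i|$ are at most $1+\sqrt{\lambda_i}$. Therefore
\[
\|\Sigma-\Gamma\|_{\HS}^2\le2\sum_{\lambda_i\notin[1/e,e]}(1+\lambda_i)\le4e^{1-p}\tr(A^p+A^{-p}),
\]
and \eqref{eq:mom} gives $\E|Y-M|^2\le Cne^{-p/2}$. Since $\E\tr A_s\le n$, we also get $\E|a_T|^2,\E|b_T|^2\le4nT$.

\smallskip\noindent\emph{The bound on $\E u(\sigma Y)$.}
In the first case $\sigma Y=a_T$, and $\E\varphi(a_T)\le\E\int\varphi\,d\nu_T=\int\varphi\,d\mu\le2n$. In the second, $\sigma Y=b_T$, and it suffices to show that
\begin{equation}\label{eq:dualpoint}
\LL\varphi(b)\le n+\ip ab.
\end{equation}
Let $\chi(x)=\ip\theta x-\ip{Qx}x/2$ and $\varphi(y)<\infty$. Substitute $x\mapsto x+\varepsilon(y-x)$ in $\int e^{\chi-\varphi}$. Since $\varphi(x+\varepsilon(y-x))\le\varphi(x)+\varepsilon\varphi(y)$, we obtain
\[
1\ge(1-\varepsilon)^ne^{-\varepsilon\varphi(y)}\int e^{\chi(x+\varepsilon(y-x))-\chi(x)}d\nu(x).
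\]
Differentiating at $\varepsilon=0$ gives $0\ge-n-\varphi(y)+\ip b{y-a}+\tr(QA)$. This implies \eqref{eq:dualpoint}.

\smallskip\noindent\emph{General $f$.}
For large $k$, compose $f\one_{kB}$ with an affine map which makes it isotropic, choosing these maps to tend to the identity. The corresponding functions $u_k\ge0$ satisfy $\liminf u_k(x_k)\ge u(x)$ whenever $x_k\to x$. For $u=\varphi$ this is lower semi-continuity. For the other choice it follows by testing the supremum in the Legendre transform at each fixed point of the domain of $\varphi$, and from the continuity of $\varphi$ at $0$. The pairs $(Y_k,M_k)$ are bounded in $L^2$, so a subsequence converges in law. Centering and the comparison for Lipschitz $v$ pass to the limit by uniform integrability. The two upper bounds pass to the limit by Skorokhod's representation and Fatou's lemma.
\end{proof}

\subsection{From one scale to the next}

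\begin{lem}\label{lem:double}
There is a universal $t_0$ such that for $t\ge t_0$,
\[
N(F,g_t)\le e^{Cn\sqrt{\log t}/t}N(F,g_{2t}),\qquad N(g,F_t)\le e^{Cn\sqrt{\log t}/t}N(g,F_{2t}).
\]
\end{lem}

\begin{proof}
Take $p=\lceil2\log t\rceil$ in Proposition \ref{prop:coupling}, and put $\alpha=2/(\sigma t)\le C\sqrt{\log t}/t$. Choose $t_0$ so that $\alpha\le1$. Note that $\E|Y-M|^2\le Cn/t$.

By \eqref{eq:shrink}, $F^{1/2}$ is bounded by a translate of $F_2$, so $N(F^{1/2},g_{4t})\le N(F,g_{2t})$. If $\nu$ covers $F^{1/2}$ by $g_{4t}$, then
\[
F\le\int e^{-w_y}d\nu(y),\qquad w_y(x)=\frac{u(x)}2+\frac{|x-y|^2}{32t^2}.
\]
It remains to cover each $e^{-w_y}$ by $g_t$. We use Lemma \ref{lem:sud}, whose covering measures depend measurably on $y$. Let $\tilde u$ be the other choice of $u$, and take $Y,M$ for $\tilde u$. We have $\LL u\le\tilde u$ and $\LL u(0)=0$, so $\LL u(2Y/t)\le\alpha\tilde u(\sigma Y)$. Hence
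\[
\LL w_y(M/t)\le\frac\alpha2\tilde u(\sigma Y)+\frac1t\ip y{M-Y}+8|M-Y|^2.
\]
The middle term has mean zero. Thus $\log N(e^{-w_y},g_t)\le\E\LL w_y(M/t)\le C\alpha n+Cn/t$ for every $y$, which proves the first inequality.

For the second, let $E(x)=F(2x)^{1/2}$ and $e^{-w}=E\star g_{1/(4t)}$. Since $E\star E=F$ and $E\ge F_{1/2}$, Fact \ref{fact:basic} gives
\[
N(g,F_t)\le N(g_{1/t},e^{-w})\,N(g_{1/(4t)},E)\le N(g_{1/t},e^{-w})\,N(g,F_{2t}).
\]
Here $w(x)=\inf_y\{u(2y)/2+8t^2|x-y|^2\}$. Take $Y,M$ for $u$, and put $z=(1-\alpha)x_0/2$. Choosing $y=z+Y/t$ and using \eqref{eq:shrink},
\[
w(z+M/t)\le\frac\alpha2u(\sigma Y)+8|M-Y|^2.
\]
By Lemma \ref{lem:sud}, $\log N(g_{1/t},e^{-w})\le\E w(z+M/t)\le C\alpha n+Cn/t$.
\end{proof}

\begin{lem}\label{lem:large}
For $t\ge C\sqrt n$,
\[
\log N(F,g_t)\le C\frac{n^2}{t^2},\qquad\log N(g,F_t)\le C\Big(\frac nt+\frac{n^2}{t^2}\Big).
\]
If moreover $f(0)=1$ and $t\ge n$, the term $n/t$ may be omitted.
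\end{lem}

\begin{proof}
By \eqref{eq:radii}, $F\le\int_0^\infty e^{-r}\one_{\rho(r)B}\,dr$ with $\rho(r)=C_2(n+r)$. A point mass and Lemma \ref{lem:sud} show that
\[
\log N(\one_{\rho(r)B},g_t)\le m(r):=\min\{\rho(r)^2/(2t^2),\ \rho(r)\sqrt n/t\}.
\]
For $r\le n$ we have $m(r)\le Cn^2/t^2$. For $r\ge n$ and $t\ge4C_2\sqrt n$ we have $e^{m(r)}-1\le m(r)e^{m(r)}\le Cr^2t^{-2}e^{r/2}$. Integrating gives $N(F,g_t)\le e^{Cn^2/t^2}+C/t^2$.

Next, $N(\one_{\rho B},F_t)\le e^{Cn\rho/t}$ for every $\rho>0$. For $\rho\le ct$ a single translate suffices, by \eqref{eq:radii} and \eqref{eq:shrink} with $\alpha=\rho/(ct)$. For larger $\rho$, first cover $\rho B$ by $ctB$ using \eqref{eq:gg}. Now \eqref{eq:ray} gives the second bound.

If $f(0)=1$, we may take $x_0=0$, and then $u(x)\le Cn|x|$ on $cB$. It follows that $g\le e^{Cn^2/t^2}F_t$ on $ctB$. For $t\ge n$, the part of $g$ outside $ctB$ is covered with mass at most $\int_{ct}^\infty e^{C\rho}\rho e^{-\rho^2/2}d\rho\le C/t^2$.
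\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let the covariance be the identity. Apply Lemma \ref{lem:double} at $t,2t,4t,\dots$. By Lemma \ref{lem:large} the remaining factor has upper limit at most $1$. Thus, for $t\ge t_0$,
\[
\log\NN_f(t)\le Cn\sum_{j\ge0}\frac{\sqrt{\log(2^jt)}}{2^jt}\le Cn\frac{\sqrt{\log t}}t.
\]
By \eqref{eq:gg}, $\NN_f(t)\le(C/t)^n$ for $0<t\le t_0$. For $1\le t\le C\sqrt n$ the minimum in \eqref{eq:mainN} is comparable to its first entry. Together with Lemma \ref{lem:large}, this proves \eqref{eq:mainN} and its improvement for geometric functions. The bounds on $\VV_f$ follow from Proposition \ref{prop:vol} and from $\VV_f\le\NN_f$.

Finally, $\NN_f(1)\le C^n$ implies $C^{-n}\le\int f/\int g\le C^n$. The normalized dilate of $f$ is therefore $f_r$ with $1/C\le r\le C$, and $(f_r)^\sharp=(f^\sharp)_{1/r}$. Passing to $f_r$ changes $t$ by a bounded factor in each estimate, which affects only the constants.
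\end{proof}

\section{Lower bounds in every position}\label{sec:lower}

Given a basis $v_1,\dots,v_n$, order it so that each vector is, among those remaining, the farthest from the span of its predecessors. After a rotation, the matrix with columns $v_i$ is then upper triangular, with diagonal $d_1\ge\dots\ge d_n>0$. We use this form throughout. The covering bound adapts the count of sparse vectors used by Sch\"utt \cite{S}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(a) Up to translation, $f_t(\sum x_iv_i)=e^{-\sum x_i}\one_{[0,\infty)^n}(x)$, where $\prod d_i=\int f_t=(t\sqrt{2\pi})^n$. The map $x\mapsto\sum(x_i^+/d_i)v_i-x^-$ adds to each $x_j$ a function of $x_{j+1},\dots,x_n$, so it is a volume preserving bijection. At the image of $x$, the value of $g\star f_t$ is at least $\prod_i\exp(-x_i^+/d_i-(x_i^-)^2/2)$. Therefore
\[
\int g\star f_t\ge\prod_i\big(d_i+\sqrt{\pi/2}\big)\ge\big(t\sqrt{2\pi}+\sqrt{\pi/2}\big)^n=\Big(1+\frac1{2t}\Big)^n\int f_t.
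\]
Since $f_t\star f_t=f_t$, the choice $h=f_t$ proves (a).

\smallskip
(b) Write $f_{1/t}=\one_K$ with $K=\operatorname{conv}\{\pm v_i\}$. We must compare $\one_K$ with $g$. The volume condition gives
\[
\delta:=\Big(\prod d_i\Big)^{1/n}=\frac{\sqrt{\pi/2}\,(n!)^{1/n}}t\in\Big[\frac n{3t},\frac{2n}t\Big].
\]
Suppose that $\delta\ge e^4$. Put $k=\lfloor\delta/e^4\rfloor\le n$, $R=n/k$ and $h=\one_{[0,R]^n}$. The projection $P_JK$ on a set $J$ of $k$ coordinates has volume at least $\prod_{i\in J}d_i/k!$. By the arithmetic--geometric mean inequality,
\[
\int\one_K\star h=\sum_JR^{n-|J|}\vol_{|J|}(P_JK)\ge R^{n-k}\binom nk\frac{\delta^k}{k!}\ge R^n\Big(\frac\delta k\Big)^k\ge R^ne^{4k}.
\]
On the other hand, $\int g\star h=(R+\sqrt{2\pi})^n\le R^ne^{3k}$. Hence $\log V(\one_K,g)\ge k\ge c\delta$.

If $\delta<e^4$, take $h(x)=e^{-\lambda|x_1|}\one_{[0,R]^{n-1}}(x_2,\dots,x_n)$ and let $R\to\infty$. The body $K$ contains $[-\delta,\delta]e_1$, and in one dimension $g\star e^{-\lambda|\cdot|}\le e^{\lambda^2/2}e^{-\lambda|\cdot|}$. So $V(\one_K,g)\ge(1+\lambda\delta)e^{-\lambda^2/2}$. The choice $\lambda\delta=\min\{\delta^2/2,1\}$ gives $\log V(\one_K,g)\ge\lambda\delta/4\ge c\delta^2$. This proves the bound on $V$.

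Since $N\ge V$, in proving the bound on $N$ we may assume that $t$ and $\delta$ both exceed a large constant. Set
\[
a=\min\{\sqrt{\log t},\delta/e\},\qquad m=\lfloor\delta/(ea)\rfloor,\qquad\ell=\lceil me^{a^2/2}\rceil.
\]
Then $1\le m\le n/t$ and $\ell\le2m\sqrt t\le2n/\sqrt t$. Let $Z\subset K$ consist of the points $\sum_{i\le\ell}k_i(a/d_i)v_i$, with integers $k_i\ge0$ satisfying $\sum k_ia/d_i\le1$. We claim that $|Z|\ge e^{ma^2/2}$. If $d_\ell\ge\delta/e$, every $0$--$1$ vector with $m$ ones is admissible, and $|Z|\ge(\ell/m)^m\ge e^{ma^2/2}$. Otherwise $\prod_{i\le\ell}d_i\ge\delta^\ell e^{n-\ell}$. The number of admissible vectors is at least the volume of the simplex which they are required to lie in, as one sees by rounding down. So
\[
|Z|\ge\frac1{\ell!}\prod_{i\le\ell}\frac{d_i}a\ge\Big(\frac m\ell\Big)^\ell e^n\ge(2\sqrt t)^{-2n/\sqrt t}e^n\ge e^{n/2}\ge e^{ma^2/2}.
\]

By Poisson summation, $\sum_{k\in\mathbb Z}e^{-(y-ak)^2/2}$ is maximal at $y=0$, where it is at most $1+3e^{-a^2/2}$. Summing successively over $k_1,\dots,k_\ell$ and using the triangular form, we obtain
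\[
\sum_{z\in Z}g(z-x)\le(1+3e^{-a^2/2})^\ell\le e^{6m}\qquad(x\in\R^n).
\]
If $\nu*g\ge\one_K$, summation over $Z$ gives $|Z|\le e^{6m}\nu(\R^n)$. Hence $\log N(\one_K,g)\ge m(a^2/2-6)\ge c\delta a$, as required.
\end{proof}

\begin{rem}
We have determined the orders of magnitude, but not the best numerical constants. In particular, the optimal values of $c_0$ and $C_0$ in Theorem \ref{thm:free} are left open.
\end{rem}

\end{document}
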